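\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple Hermite and Laguerre polynomials by interpolation]
{Multiple Hermite and multiple Laguerre polynomials by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the four integral representations of Bleher and Kuijlaars for
multiple Hermite and multiple Laguerre polynomials from one short lemma,
which turns multiple orthogonality into polynomial interpolation. The same
lemma yields the double integrals for the associated random matrix kernels.
\end{abstract}

\maketitle

\section{Multiple orthogonal polynomials}

The eigenvalues of an $n\times n$ Hermitian random matrix with an external
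source $A$,
\begin{equation}\label{ensemble}
  \frac{1}{Z_n}\,e^{-\Tr(V(M)-AM)}\,dM,
\end{equation}
are governed by multiple orthogonal polynomials \cite{BK1}. Each distinct
eigenvalue of $A$ contributes a weight $w_k$, $k=1,\ldots,m$, and the
multiplicities form a multi-index $\vec n=(n_1,\ldots,n_m)$ with
$n=|\vec n|=n_1+\cdots+n_m$. We deal with the two classical systems
\[
\begin{array}{lll}
 \text{Hermite:} & w_k(x)=e^{-\frac12x^2+a_kx}, & x\in\mathbb R,\\[3pt]
 \text{Laguerre:} & w_k(x)=x^pe^{-\beta_kx}, & x>0,
\end{array}
\]
where the $a_k$ are distinct reals, the $\beta_k$ are distinct and positive,
and $p\ge0$ is an integer. Integrals in $x$ run over the support of the
weights. Closed contours are simple and positively oriented.

The type II polynomial $P_{\vec n}$ is monic of degree $n$ and solves
\begin{equation}\label{typeII}
  \int P(x)\,x^jw_k(x)\,dx=0,\qquad 0\le j<n_k,\quad 1\le k\le m.
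\end{equation}
For $n\ge1$, the type I polynomials $A_{\vec n}^{(k)}$ have degree less than
$n_k$, and their linear form $Q_{\vec n}=\sum_kA_{\vec n}^{(k)}w_k$ solves
\begin{equation}\label{typeI}
  \int x^jQ_{\vec n}(x)\,dx=\delta_{j,n-1},\qquad 0\le j<n.
\end{equation}

Let $\vec0=\vec\nu_0,\vec\nu_1,\ldots,\vec\nu_n=\vec n$ be a path of
multi-indices in which each step adds one of the unit vectors $\vec e_k$.
The correlation kernel of \eqref{ensemble} is then \cite{BK1,Bor}
\begin{equation}\label{kernel}
  K(x,y)=\sum_{j=0}^{n-1}P_{\vec\nu_j}(x)\,Q_{\vec\nu_{j+1}}(y),
\end{equation}
and we take this sum as the definition of $K$. When all $n_k\geq 1$, Daems
and Kuijlaars \cite{DK} gave it the Christoffel--Darboux form
\begin{equation}\label{CD}
  (x-y)K(x,y)=P_{\vec n}(x)Q_{\vec n}(y)-\sum_{k=1}^m
  \frac{h_{\vec n}^{(k)}}{h_{\vec n-\vec e_k}^{(k)}}\,
  P_{\vec n-\vec e_k}(x)\,Q_{\vec n+\vec e_k}(y),
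\end{equation}
with $h_{\vec n}^{(k)}=\int P_{\vec n}(x)x^{n_k}w_k(x)\,dx$.

Bleher and Kuijlaars \cite{BK} found contour integrals for both types of
polynomials in both systems, and matched \eqref{CD} with the double integrals
of \cite{BH,BBP}. They verify the four formulas one at a time and treat each
kernel by integration by parts. Desrosiers and Forrester \cite{DF} keep the
Laguerre verifications and reach the Hermite case by a limit $p\to\infty$.
The two type II formulas can also be read off from Rodrigues formulas
\cite{ABV,VAC}.

Our proof uses a single transform $T$, and its ingredients have precedents.
The closest is the work of Claeys, Kuijlaars and Wang \cite{CKW}, where the
inverse transforms \eqref{invH} and \eqref{invL} below carry biorthogonal
systems from one polynomial ensemble to another, and a deterministic matrix
is reached as a degenerate limit. Reading orthogonality as the vanishing of a
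transform goes back, for simple nodes, at least to Iserles and N{\o}rsett
\cite{IN}. It is used with the Mellin transform for other multiple orthogonal
families in \cite{BDFMW}. The reciprocals $1/\beta_k$ serve as nodes in
\cite{LS}, and Hermite interpolation polynomials enter the multiple Hermite
kernel in \cite{GKM}. Claeys and Zhang \cite{CZ} obtain double integrals for
a much wider class of kernels by Fourier analysis, starting from distinct
parameters. Finally, the residue count in our lemma is the one in
\cite[Theorem 2.3]{BK}, and the telescoping sum is the classical one behind
Newton's interpolation formula \cite{Dav}.

What we add is to apply $T$ directly to the defining conditions, at nodes of
any multiplicity. One computation of moments then settles both types, both
systems and the kernel, including existence and uniqueness. No Rodrigues
formula, integration by parts or limit in the parameters is needed.

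Define a function $\phi(x,u)$ for $u$ in a domain $\Omega$, nodes
$u_k\in\Omega$, and constants $\gamma_j$ by
\[
\begin{array}{l|cccc}
 & \phi(x,u) & \Omega & u_k & \gamma_j\\ \hline
 \text{Hermite}\rule{0pt}{15pt} & \frac1{\sqrt{2\pi}}\,e^{-\frac12(x-u)^2}
   & \mathbb C & a_k & 1\\[5pt]
 \text{Laguerre} & u^{-p-1}x^pe^{-x/u}
   & \operatorname{Re}u>0 & 1/\beta_k & (j+p)!
\end{array}
\]
and for a polynomial $P$ put
\[
  TP(u)=\int P(x)\,\phi(x,u)\,dx .
\]
The integral converges locally uniformly in $\Omega$, so it is analytic there
and may be differentiated under the integral sign. We need two facts.
\begin{enumerate}
\item[(a)] \emph{$\partial_u^j\phi(x,u_k)$ is $w_k(x)$ times a polynomial in
$x$ of exact degree $j$.} Indeed, $\phi(x,u_k)$ is a nonzero multiple of
$w_k(x)$, and $\partial_u\phi/\phi$ equals $x-u$, respectively
$(x-(p+1)u)/u^2$. Now use induction on $j$.
\item[(b)] \emph{$T(x^j)$ is a polynomial in $u$ with leading term
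$\gamma_ju^j$.} For real $u$ substitute $x\mapsto x+u$, respectively
$x\mapsto ux$, and then continue analytically.
\end{enumerate}
By (b), $T$ is a degree preserving linear bijection of the space of
polynomials. In particular $TP$ extends to all of $\mathbb C$. Set
\[
  \omega_{\vec n}(u)=\prod_{k=1}^m(u-u_k)^{n_k}.
\]

\begin{lemma}\label{main}
In both systems the polynomials of types {\rm II} and {\rm I} exist, are
unique, and satisfy
\begin{align}
  TP_{\vec n}&=\gamma_n\,\omega_{\vec n},\label{TP}\\
  A_{\vec n}^{(k)}(x)w_k(x)&=\frac1{\gamma_{n-1}}
     \Res_{u=u_k}\frac{\phi(x,u)}{\omega_{\vec n}(u)}.\label{TQ}
\end{align}
If $C\subset\Omega$ encircles all the nodes and $v\in\mathbb C$ lies outside
$C$, then
\begin{equation}\label{TK}
  T[K(\cdot,y)](v)=\frac1{2\pi i}\oint_C\phi(y,u)\,
  \frac{\omega_{\vec n}(v)}{\omega_{\vec n}(u)}\,\frac{du}{v-u}.
\end{equation}
\end{lemma}

\begin{proof}
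By (a), a polynomial $P$ solves \eqref{typeII} if and only if
$(TP)^{(j)}(u_k)=0$ for all $k$ and all $j<n_k$, that is, if and only if
$\omega_{\vec n}$ divides $TP$. By (b), the only monic solution of degree $n$
is therefore given by \eqref{TP}, and the only solution of lower degree is
$0$. The last fact says that the $n\times n$ moment matrix of \eqref{typeII}
is invertible. Its transpose is the matrix of \eqref{typeI}, so
\eqref{typeI} has exactly one solution.

The residue in \eqref{TQ} is a linear combination of the functions
$\partial_u^j\phi(x,u_k)$ with $j<n_k$. Hence it is $w_k$ times a polynomial
of degree less than $n_k$, and
\[
  \int x^j\sum_{k}\Res_{u=u_k}\frac{\phi(x,u)}{\omega_{\vec n}(u)}\,dx
  =\sum_{k}\Res_{u=u_k}\frac{T(x^j)(u)}{\omega_{\vec n}(u)}.
\]
The sum of all residues of a rational function is its coefficient of $1/u$ at
infinity. By (b), this is $0$ for $j<n-1$ and $\gamma_{n-1}$ for $j=n-1$,
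which proves \eqref{TQ}.

Insert \eqref{TP} and \eqref{TQ} into \eqref{kernel} and write
$\omega_j=\omega_{\vec\nu_j}$. The constants $\gamma_j$ cancel, leaving
\[
  T[K(\cdot,y)](v)=\frac1{2\pi i}\oint_C\phi(y,u)
  \sum_{j=0}^{n-1}\frac{\omega_j(v)}{\omega_{j+1}(u)}\,du .
\]
Since $\omega_{j+1}/\omega_j$ is monic and linear, the sum telescopes:
\[
  (v-u)\sum_{j=0}^{n-1}\frac{\omega_j(v)}{\omega_{j+1}(u)}
  =\sum_{j=0}^{n-1}\left(\frac{\omega_{j+1}(v)}{\omega_{j+1}(u)}
      -\frac{\omega_j(v)}{\omega_j(u)}\right)
  =\frac{\omega_{\vec n}(v)}{\omega_{\vec n}(u)}-1 .
\]
The term $-1$ contributes nothing to the integral, as $v$ is outside $C$.
\end{proof}

Up to constants, then, $TP_{\vec n}$ is the node polynomial, $Q_{\vec n}(y)$
is the divided difference of $\phi(y,\cdot)$ at the nodes, and
$T[K(\cdot,y)]$ is the polynomial that interpolates $\phi(y,\cdot)$ there.
In Sections \ref{secH} and \ref{secL} it only remains to write down $T^{-1}$.

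\begin{remark}
The integral representations do not depend on \eqref{CD}. We include a proof
of it so that the comparison of kernels is self-contained too. By
\eqref{typeII} and \eqref{typeI},
$\int P_{\vec\nu_i}Q_{\vec\nu_{j+1}}\,dx=\delta_{ij}$. So the
$Q_{\vec\nu_{j+1}}$ form a basis of the span of the $x^jw_k$, $j<n_k$, and
$\int K(x,y)f(x)\,dx=f(y)$ for every $f$ in this span. Fix $y$ and let
$g=x^jw_k$ with $j<n_k$. The same property for the kernel
$K(x,y)+P_{\vec n}(x)Q_{\vec n+\vec e_k}(y)$ of index $\vec n+\vec e_k$,
applied to $f(x)=(x-y)g(x)$, gives
\[
  \int(x-y)K(x,y)g(x)\,dx
  =-\delta_{j,n_k-1}\,h_{\vec n}^{(k)}\,Q_{\vec n+\vec e_k}(y).
\]
By \eqref{typeII}, the right side of \eqref{CD} has the same integral against
$g$. Both sides also have the same coefficient $Q_{\vec n}(y)$ of $x^n$.
Their difference is a solution of \eqref{typeII} of degree less than $n$,
hence zero. The denominators in \eqref{CD} do not vanish, by \eqref{hH} and
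\eqref{hL} below.
\end{remark}

\section{Multiple Hermite polynomials}\label{secH}

For $V(M)=\frac12M^2$, the ensemble \eqref{ensemble} is a GUE matrix shifted
by $A$. Br\'ezin and Hikami \cite{BH} described its correlations by
\begin{equation}\label{KH}
  K_H(x,y)=\frac1{(2\pi i)^2}\int_{-i\infty}^{i\infty}ds\oint_\Gamma dt\,
  \frac{e^{\frac12(s-x)^2-\frac12(t-y)^2}}{s-t}
  \prod_{k=1}^m\left(\frac{s-a_k}{t-a_k}\right)^{n_k}.
\end{equation}
Here $\Gamma$ encircles $a_1,\ldots,a_m$, and the $s$-path is vertical near
infinity and avoids $\Gamma$.

For any polynomial $P$ we have
\begin{equation}\label{LapH}
  \int P(x)e^{-\frac12x^2+sx}\,dx=\sqrt{2\pi}\,e^{\frac12s^2}\,TP(s).
\end{equation}
On the imaginary axis this is the Fourier transform of the Schwartz function
$P(x)e^{-x^2/2}$, so Fourier inversion gives
\begin{equation}\label{invH}
  P(x)=\frac1{\sqrt{2\pi}\,i}\int_{-i\infty}^{i\infty}
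  e^{\frac12(s-x)^2}\,TP(s)\,ds.
\end{equation}
The integrand is entire and has Gaussian decay in vertical strips, so the
$s$-path of \eqref{KH} may be used as well.

\subsection{Multiple Hermite polynomials of type II}

\begin{theorem}[{\cite[Theorem 2.1]{BK}}]
For the Hermite weights,
\[
  P_{\vec n}(x)=\frac1{\sqrt{2\pi}\,i}\int_{-i\infty}^{i\infty}
  e^{\frac12(s-x)^2}\prod_{k=1}^m(s-a_k)^{n_k}\,ds.
\]
\end{theorem}

\begin{proof}
Insert \eqref{TP} into \eqref{invH}.
\end{proof}

\begin{remark}
Take $P=P_{\vec n}$ in \eqref{LapH} and differentiate $n_k$ times at $s=a_k$.
By \eqref{TP}, the result is
\begin{equation}\label{hH}
  h_{\vec n}^{(k)}=\sqrt{2\pi}\,n_k!\,e^{\frac12a_k^2}
  \prod_{l\ne k}(a_k-a_l)^{n_l}.
\end{equation}
\end{remark}

\subsection{Multiple Hermite polynomials of type I}

\begin{theorem}[{\cite[Theorem 2.3]{BK}}]
If $\Gamma_k$ encircles $a_k$ and no other $a_l$, then
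\[
  A_{\vec n}^{(k)}(x)e^{-\frac12x^2+a_kx}
  =\frac1{\sqrt{2\pi}\,2\pi i}\oint_{\Gamma_k}e^{-\frac12(t-x)^2}
  \prod_{l=1}^m(t-a_l)^{-n_l}\,dt.
\]
With a contour $\Gamma$ around all the $a_l$ in place of $\Gamma_k$, the
right side equals $Q_{\vec n}(x)$.
\end{theorem}

\begin{proof}
This is \eqref{TQ} and its sum over $k$.
\end{proof}

\subsection{The multiple Hermite kernel}

\begin{theorem}[{\cite[Section 2.3]{BK}}]
We have $K_H=K$, and
\[
  (x-y)K_H(x,y)=P_{\vec n}(x)Q_{\vec n}(y)
  -\sum_{k=1}^mn_k\,P_{\vec n-\vec e_k}(x)Q_{\vec n+\vec e_k}(y).
\]
\end{theorem}

\begin{proof}
The $s$-path is unbounded and avoids $\Gamma$, so it lies outside $\Gamma$.
Inserting \eqref{TK} with $C=\Gamma$ into \eqref{invH} gives $K=K_H$. The
second formula is \eqref{CD}, since \eqref{hH} shows that
$h_{\vec n}^{(k)}/h_{\vec n-\vec e_k}^{(k)}=n_k$.
\end{proof}

\section{Multiple Laguerre polynomials}\label{secL}

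The Laguerre weights belong to the complex Wishart ensemble, in which the
inverse covariance matrix has eigenvalues $\beta_k$ with multiplicities
$n_k$. For this ensemble Baik, Ben Arous and P\'ech\'e \cite{BBP} obtained
the kernel
\begin{equation}\label{KL}
  K_L(x,y)=\frac1{(2\pi i)^2}\oint_\Sigma ds\oint_\Gamma dt\,
  \frac{e^{xs-yt}}{s-t}\left(\frac ts\right)^{n+p}
  \prod_{k=1}^m\left(\frac{s-\beta_k}{t-\beta_k}\right)^{n_k}.
\end{equation}
Here $\Gamma$ encircles $\beta_1,\ldots,\beta_m$ within the right half-plane,
and $\Sigma$ encircles $0$ without meeting $\Gamma$.

Since $T(x^j)=(j+p)!\,u^j$, every polynomial $P$ satisfies
\begin{equation}\label{invL}
  x^pP(x)=\frac1{2\pi i}\oint_\Sigma e^{xs}s^{-p-1}\,TP(1/s)\,ds;
\end{equation}
for $P=x^j$ this is Cauchy's formula for a Taylor coefficient of $e^{xs}$.
We also note that
\begin{equation}\label{omegaL}
  \omega_{\vec n}(1/s)=s^{-n}\prod_{k=1}^m
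  \left(\frac{s-\beta_k}{-\beta_k}\right)^{n_k}.
\end{equation}

\subsection{Multiple Laguerre polynomials of type II}

\begin{theorem}[{\cite[Theorem 3.1]{BK}}]
For the Laguerre weights and any contour $\Sigma$ around $0$,
\[
  P_{\vec n}(x)=\frac{(n+p)!\,x^{-p}}{2\pi i\prod_{k=1}^m(-\beta_k)^{n_k}}
  \oint_\Sigma e^{xs}s^{-n-p-1}\prod_{k=1}^m(s-\beta_k)^{n_k}\,ds.
\]
\end{theorem}

\begin{proof}
Insert \eqref{TP} into \eqref{invL} and use \eqref{omegaL}.
\end{proof}

\begin{remark}
For $s>0$, \eqref{TP} reads
\[
  \int P_{\vec n}(x)x^pe^{-sx}\,dx
  =(n+p)!\,s^{-n-p-1}\prod_{l=1}^m(1-s/\beta_l)^{n_l}.
\]
Applying $(-d/ds)^{n_k}$ at $s=\beta_k$ gives
\begin{equation}\label{hL}
  h_{\vec n}^{(k)}=\frac{(n+p)!\,n_k!}{\beta_k^{\,n+p+n_k+1}}
  \prod_{l\ne k}(1-\beta_k/\beta_l)^{n_l}.
\end{equation}
\end{remark}

\subsection{Multiple Laguerre polynomials of type I}

\begin{theorem}[{\cite[Theorem 3.2]{BK}}]
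If $\Gamma_k$ encircles $\beta_k$ and no other $\beta_l$, then
\[
  A_{\vec n}^{(k)}(x)x^pe^{-\beta_kx}
  =-\frac{x^p\prod_{l=1}^m(-\beta_l)^{n_l}}{2\pi i\,(n+p-1)!}
  \oint_{\Gamma_k}e^{-xt}t^{n+p-1}\prod_{l=1}^m(t-\beta_l)^{-n_l}\,dt.
\]
With a contour around all the $\beta_l$ in place of $\Gamma_k$, the right
side equals $Q_{\vec n}(x)$.
\end{theorem}

\begin{proof}
The residue of a differential is unchanged by a conformal substitution. Put
$u=1/t$ in \eqref{TQ}, so that $\phi(x,u)\,du=-x^pe^{-xt}t^{p-1}\,dt$, and use
\eqref{omegaL}. The resulting integrand has poles only at the $\beta_l$, so
both claims follow from the residue theorem.
\end{proof}

\subsection{The multiple Laguerre kernel}

\begin{theorem}[{\cite[Section 3.3]{BK}}]
We have $K_L(x,y)=x^py^{-p}K(x,y)$, and
\[
  (x-y)K(x,y)=P_{\vec n}(x)Q_{\vec n}(y)
  -\sum_{k=1}^m\frac{n_k(n+p)}{\beta_k^2}\,
  P_{\vec n-\vec e_k}(x)Q_{\vec n+\vec e_k}(y).
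\]
\end{theorem}

\begin{proof}
The map $t\mapsto1/t$ is a conformal bijection of the right half-plane, and
we let $C$ be the image of $\Gamma$. The contour $\Sigma$ encircles $0$ and
avoids $\Gamma$, so it lies outside $\Gamma$. Thus $v=1/s$ lies outside $C$
for every $s\in\Sigma$. With $u=1/t$ we have
\[
  s^{-p-1}\phi(y,u)\,\frac{du}{v-u}
  =y^pe^{-yt}\left(\frac ts\right)^{p}\frac{dt}{s-t}.
\]
Inserting \eqref{TK} into \eqref{invL} and using \eqref{omegaL} now gives
$x^pK=y^pK_L$. The second formula is \eqref{CD}, since \eqref{hL} shows that
$h_{\vec n}^{(k)}/h_{\vec n-\vec e_k}^{(k)}=n_k(n+p)/\beta_k^2$.
\end{proof}

The factor $x^py^{-p}$ cancels in every determinant $\det(K_L(x_i,x_j))$, so
$K_L$ and $K$ define the same correlation functions.

\end{document}
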